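\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Crit}{Crit}

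\title{Clean Lagrangian intersections in cotangent bundles:\\ a converse to the Morse--Bott inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Ike's Morse--Bott inequality for clean intersections of compact exact Lagrangians in $T^*M$ to a filtration by Thom spectra of the components, and we prove a converse.
For intersection patterns of width at most $w\ge1$ and $\dim M\ge 4w+5$, the clean intersections of the zero-section with its Hamiltonian images are exactly the critical sets of Morse--Bott functions quadratic at infinity, with the same degrees and the same order of action.
The converse fails for $\dim M=2w+1$.
\end{abstract}

\section{Introduction}

Which manifolds can form the clean intersection of two compact exact Lagrangian submanifolds of a cotangent bundle, in which degrees, and in which order of action?
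Morse--Bott inequalities give necessary conditions.
We give a stronger condition and prove that, for Hamiltonian images of the zero-section, it is also sufficient in a range of dimensions.
The statements are in Section~\ref{subsec:results}.

\subsection{Constraints on exact Lagrangian intersections}

Let $M$ be a closed connected manifold of dimension $n$, and write $0_M\subset T^*M$ for the zero-section.
Let $L_1,L_2\subset T^*M$ be compact connected exact Lagrangian submanifolds, with primitives $f_1,f_2$ of the Liouville form.
Suppose that they intersect cleanly, so that $L_1\cap L_2$ is a submanifold with tangent bundle $TL_1\cap TL_2$.
Each component $C$ has an \emph{action} $f_{21}(C)=(f_2-f_1)|_C$ and a Maslov \emph{degree} $s(C)\in\bZ$.
We normalize degrees so that the Floer cohomology of the pair is $H^*(M)$ without shift.
If $L_1=0_M$ and $L_2$ is the graph $\Gamma_{d\varphi}$, these are the critical value and the Morse index of $\varphi$.

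Using Guillermou's sheaf quantizations $F_i$ of $L_i$ \cite{Gu}, Ike \cite{Ike} proved
\begin{equation}\label{eq:ike}
\begin{split}
&\sum_{a\le f_{21}(C)<b}\dim H^{k-s(C)}(C;\bF_2)\\
&\qquad\ge\dim H^kR\Gamma_{M\times[a,b)}\bigl(M\times(-\infty,b);\cHom^\star(F_2,F_1)\bigr).
\end{split}
\end{equation}
The degrees there are defined by sheaves, and Asano's appendix to \cite{Ike} identifies them with Maslov degrees.
For a large window the right-hand side is $\dim H^k(M;\bF_2)$.

More is known when $L_1=0_M$ and $L_2$ is a Hamiltonian image of $0_M$.
By Laudenbach and Sikorav \cite{LS,Si}, the intersection is then the critical set of a function on $M\times\bR^N$ that is \emph{quadratic at infinity}, that is, equal to a nondegenerate quadratic form outside a compact set.
This argument cannot simply be reversed, because a generic such function generates only an immersed Lagrangian.

\subsection{Our results}\label{subsec:results}

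A \emph{type} is a finite sequence $\bfC=(C_j,\iota_j,s_j)_{j=1}^r$ of closed connected manifolds $C_j$, homotopy classes of maps $\iota_j\colon C_j\to M$, and integers $s_j$.
We put $d_j=\dim C_j$.
A clean intersection \emph{has type $\bfC$} if its components, listed by non-decreasing action, are diffeomorphic to the $C_j$, project to $M$ by the $\iota_j$, and have degrees $s_j$.
The type of a Morse--Bott function is defined likewise.
For a function quadratic at infinity we subtract the index of the quadratic form from all indices.

Let $\bS_M$ be the constant local system on $M$ whose stalk is the sphere spectrum.
A \emph{Morse--Bott filtration of type $\bfC$} is a sequence $0=X_0\to\dots\to X_r\simeq\bS_M$ in which $X_j/X_{j-1}$ is the Thom spectrum, formed over $M$, of a stable spherical fibration of rank $s_j$ on $C_j$.
It is \emph{linear} if these fibrations come from virtual vector bundles, and \emph{simple} if its Whitehead torsion vanishes.
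Details are in Section~\ref{sec:prelim}.

\begin{theorem}[see Theorem~\ref{thm:nec} and Proposition~\ref{prp:gf}]\label{thm:A}
If two compact connected exact Lagrangians in $T^*M$ intersect cleanly with type $\bfC$, then $\bS_M$ has a Morse--Bott filtration of type $\bfC$.
For $0_M$ and a Hamiltonian image of it, there is such a filtration that is linear and simple.
\end{theorem}

Taking $\bF_2$-cohomology of the subquotients gives \eqref{eq:ike}.
The theorem also excludes types that \eqref{eq:ike} allows (Example~\ref{ex:su3}).

Our main result is the converse.
We say that $\bfC$ has \emph{width at most $w$} if
\begin{equation}\label{eq:width}
s_i+d_i\le s_j+w\qquad\text{for all } i\le j.
\end{equation}
For example, if the degrees are non-decreasing, this only says that all components have dimension at most $w$.
The number of components is not restricted, and the degrees need not lie in $[0,n]$.

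\begin{theorem}[see Theorem~\ref{thm:real}]\label{thm:B}
Let $w\ge1$ and $n\ge4w+5$, and let $\bfC$ have width at most $w$.
If $\bS_M$ has a linear simple Morse--Bott filtration of type $\bfC$, then there is a compactly supported Hamiltonian diffeomorphism $\psi$ of $T^*M$ such that $0_M$ and $\psi(0_M)$ intersect cleanly with type $\bfC$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $w\ge1$ and $n\ge4w+5$.
For a type $\bfC$ of width at most $w$, the following are equivalent:
\begin{enumerate}
\item $\bfC$ is the type of a clean intersection of $0_M$ with a Hamiltonian image of $0_M$;
\item $\bfC$ is the type of a Morse--Bott function quadratic at infinity on some $M\times\bR^N$;
\item $\bS_M$ has a linear simple Morse--Bott filtration of type $\bfC$.
\end{enumerate}
If all $d_j\le2$ and $\Wh(\pi_1M)=0$, they are also equivalent to:
\begin{enumerate}
\item[$\mathrm{(iv)}$] $\bfC$ is the type of a clean intersection of two compact connected exact Lagrangians in $T^*M$.
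\end{enumerate}
If the order of the components is disregarded, the same equivalences hold with no assumption on the width, provided $n\ge9+4\sum_j\max(d_j-1,0)$.
\end{corollary}

Thus, in this range, Theorem~\ref{thm:A} cannot be improved for Hamiltonian images.
The last assertion covers, for instance, every union of points and circles when $n\ge9$.
Many of the intersections obtained are not critical sets of Morse--Bott functions on $M$, even for simply connected $M$ (Example~\ref{ex:homology}).

We sketch the proof of Theorem~\ref{thm:B}.
Components whose degrees are far from both $0$ and $n$ are realized by an ordinary Morse--Bott function, since for them stable maps desuspend and can be embedded.
The components of low degree belong to a region of $M$ of the form $W\times[-1,1]$, with a function $g(x)+y^2/2$.
A quarter turn of the plane $T^*\bR_y$, suitably cut off, changes the graph of the differential of this function into an embedded Lagrangian containing a large piece of the graph for $g(x)-y^2/2$.
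No intersection point is created, but on the new sheet all Morse indices are larger by one.
More components can now be realized by a function, and we repeat.
High degrees are treated symmetrically.

\begin{remark}
A linear bound on the width is necessary.
Theorem~\ref{thm:B} is false for $n=2w+1$, already for transverse intersections in $T^*S^n$ (Proposition~\ref{prp:sharp}).
We do not settle the range $2w+2\le n\le4w+4$, and we prescribe only the order of the actions, not their values.
We also do not prove that the filtration of an arbitrary pair is linear or simple, which is why (iv) carries extra assumptions.
\end{remark}

\subsection{Relation to Floer theory and generating functions}

Floer theory of clean intersections goes back to Po\'zniak \cite{Po}; see Schm\"aschke \cite{Sc} for orientations.
Later lower bounds use simple homotopy type (Abouzaid--Kragh \cite{AK}, Dimitroglou Rizell--Golovko \cite{DG}), generalized cohomology (Hirschi--Porcelli \cite{HP}), or generating functions in Liouville manifolds (Fredrich \cite{Fre}).
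The closest result to Theorem~\ref{thm:A} is Blakey's computation of the graded pieces of a Floer homotopy type, under framing assumptions \cite{Bl}.
Our proof of Theorem~\ref{thm:A} is Ike's argument, applied to the quantizations over the sphere spectrum of Jin--Treumann \cite{JT} and Jin \cite{Jin}.
In view of the counterexample to the nearby Lagrangian conjecture in \cite{OAI}, general pairs need this separate treatment.

The new part of the paper is Theorem~\ref{thm:B}.
A function quadratic at infinity can be realized by a Lagrangian if one allows immersions, or replaces $M$ by $M\times\bR^N$; see Eliashberg--Gromov \cite{EG} and \cite{DG}.
Damian \cite{Da} showed that such functions can have fewer critical points than any Morse function on $M$.
We realize them by embedded Lagrangians in $T^*M$ itself.
Our construction of handles from homotopical data follows Wall \cite{Wa1,Wa2} and uses an embedding theorem of Hudson \cite{Hu}.
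Related constructions of flows and functions are due to Franks \cite{Fra} and Cornea \cite{Co}.
The counterexample for large width rests on an inequality of Kislev--Shelukhin \cite{KiS}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the language of local systems and cobordisms.
Section~\ref{sec:sheaf} proves Theorem~\ref{thm:A}.
Section~\ref{sec:real} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:main}.
Neither Theorem~\ref{thm:B} nor the equivalence of (i)--(iii) uses sheaf theory.
Appendix~\ref{sec:examples} contains the examples.

\section{Preliminaries on local systems and cobordisms}\label{sec:prelim}

We put $\pi=\pi_1M$.
A map of spaces is \emph{$k$-connected} if its homotopy fibers are $(k-1)$-connected.

\subsection{Local systems of spectra (\cite{ABG})}

Let $\Loc(M)$ be the stable $\infty$-category of local systems of spectra on $M$, or equivalently of modules over $\bS[\Omega M]$.
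For $u\colon Y\to M$, let $u_!$ be the left adjoint of the pullback $u^*$.
For $Y'\subset Y$, let $[Y,Y']$ be the cofiber of $(u|_{Y'})_!\bS_{Y'}\to u_!\bS_Y$.
Its stalk at $x$ is $\Sigma^\infty(Y_x/Y'_x)$, where $Y_x$ and $Y'_x$ are the homotopy fibers.
In particular $[M,\emptyset]=\bS_M$.

A \emph{$k$-cell} is an object $\Sigma^kx_!\bS$, where $x$ is a point of $M$ and $k\in\bZ$.
A \emph{finite cell object} is an iterated extension of finitely many cells.
An object is \emph{$a$-connective} if its stalks have no homotopy below degree $a$.
Maps from a $k$-cell to $X$ are classified by $\pi_kX_x$.
So every map from a cell object with cells of dimension $<a$ to an $a$-connective object is null.
We use this without further mention.

\subsection{Whitehead torsion (\cite{Mi,Wa1})}

Base change along $\bS[\Omega M]\to\bZ[\pi]$ turns a finite cell object into a based free chain complex.
For a finite CW pair this is the cellular chain complex of the $\pi$-cover.
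An equivalence of finite cell objects therefore has a torsion in $\Wh(\pi)$.

A \emph{simple structure} on $X$ is a finite cell model of $X$, up to equivalences with zero torsion.
In a cofiber sequence, simple structures on two terms determine one on the third, by additivity of torsion.
We call the sequence \emph{simple} if its terms carry structures related in this way.

\begin{lemma}\label{lem:cells}
Let $a<b$, and let $X$ be an $a$-connective finite cell object with cells of dimension at most $b$.
Every simple structure on $X$ has a model with cells of dimensions in $[a,b]$, attached in order of dimension.
\end{lemma}

\begin{proof}
The lowest homotopy group of a finite cell object is finitely generated over $\bZ[\pi]$.
So there is a map $Y\to X$ with $b$-connective cofiber $Z$, where $Y$ has finitely many cells, of dimensions $a,\dots,b-1$.
Since $Z$ has cells of dimension at most $b$, it is a retract of a finite sum of $b$-cells.
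Thus $\pi_bZ_x$ is projective, and it is stably free because $Z$ is finite.
Adding trivial $(b-1)$-cells to $Y$ makes it free, and then $Z$ is a sum of $b$-cells.
After further stabilization, a change of basis alters the torsion by any given element of $\Wh(\pi)$.
\end{proof}

\subsection{Morse--Bott filtrations}

Let $C$ be a closed $d$-manifold and $\iota\colon C\to M$ a map.
A stable spherical fibration $\xi$ of rank $s$ on $C$ is a local system $\bS^\xi$ with stalks $\Sigma^s\bS$.
We put $C^\xi=\iota_!\bS^\xi$.
A smooth triangulation of $C$ gives it a simple structure, with cells of dimensions in $[s,s+d]$.
If $\xi$ is a vector bundle, then $C^\xi=[D\xi,S\xi]$.

\begin{definition}
Let $X\in\Loc(M)$ have a simple structure.
A \emph{Morse--Bott filtration of $X$ of type $\bfC$} is a sequence $0=X_0\to\dots\to X_r\simeq X$ with equivalences $X_j/X_{j-1}\simeq C_j^{\xi_j}$, where $\xi_j$ has rank $s_j$.
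It is \emph{linear} if each $\xi_j$ comes from a virtual vector bundle.
The graded pieces give each $X_j$ a simple structure, and the filtration is \emph{simple} if $X_r\simeq X$ has zero torsion.
\end{definition}

\begin{lemma}\label{lem:reorder}
The pieces of a linear simple Morse--Bott filtration can be reordered to give a linear simple filtration of width at most $1+\sum_je_j$, where $e_j=\max(d_j-1,0)$.
\end{lemma}

\begin{proof}
Suppose $s_j>s_{j+1}+e_{j+1}$.
Then $s_{j+1}+d_{j+1}\le s_j$, so the connecting map $C_{j+1}^{\xi_{j+1}}\to\Sigma C_j^{\xi_j}$ is null.
Hence the two pieces can be exchanged, without changing the torsion.
Each exchange removes an inversion from the sequence $(s_j)$, so we eventually have $s_j\le s_{j+1}+e_{j+1}$ for all $j$.
Then $s_i+d_i\le s_j+1+e_i+\dots+e_j$ for $i\le j$.
\end{proof}

\subsection{Blocks and their stabilizations (\cite{Ig,Hu})}\label{subsec:blocks}

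A \emph{block} is a compact manifold with corners $V$ whose boundary consists of a bottom $\partial_-V$, a top $\partial_+V$, and a side identified with $\partial(\partial_-V)\times[0,1]$.
Any of these may be empty.
Handles are always attached starting from the bottom.
All our blocks come with a map to $M$.
We write $[V]=[V,\partial_-V]$, with the simple structure given by a handle decomposition.
The notation $V=V'\cup V''$ means that $V''$ is stacked on top of $V'$.
In that case $[V']\to[V]\to[V'']$ is a simple cofiber sequence.

A function $f\colon V\to[\alpha,\beta]$ is \emph{admissible} if $f^{-1}(\alpha)=\partial_-V$, $f^{-1}(\beta)=\partial_+V$, $f$ is affine in the $[0,1]$-coordinate on the side, and $f$ has no critical point on $\partial V$.
Two admissible functions with the same range agree near $\partial V$ after an isotopy of $V$, by Moser's argument applied to their linear interpolation.

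Let $W$ be a block with an admissible Morse function $g\colon W\to[-1,1]$.
Attach infinite collars to $\partial_\pm W$ to obtain $\wh W$, and extend $g$ to a proper function by the collar coordinate.
Let $v$ be a gradient-like vector field that is tangent to the side and is the coordinate field on the collars.
On $\wh W\times\bR$ put
\[
G_\pm(x,y)=g(x)\pm y^2/2 .
\]
For $R>1$, remove from $\{|G_+|\le R\}$ the trajectories of $v+y\partial_y$ that start in $\{G_+=-R,\ |y|>R\}$.
After rounding corners, what remains is a block $\sigma_+W$ on which $G_+$ is admissible.
Doing the same with $-g$ and turning the result upside down gives a block $\sigma_-W$ on which $G_-$ is admissible.
Up to diffeomorphism these blocks do not depend on $R$, and their interiors exhaust $\Int\wh W\times\bR$ as $R\to\infty$.

These are the two standard stabilizations of a cobordism.
Both are $W\times D^1$ with rearranged corners, with $\partial_-\sigma_+W=\partial_-W\times D^1$ and $\partial_+\sigma_-W=\partial_+W\times D^1$.
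An $i$-handle of $W$ gives an $i$-handle of $\sigma_+W$, attached by the product of its attaching map with $D^1$, and an $(i+1)$-handle of $\sigma_-W$.
There are equivalences with zero torsion
\begin{equation}\label{eq:stab}
[\sigma_+W]\simeq[W],\qquad[\sigma_-W]\simeq\Sigma[W].
\end{equation}

Besides the $s$-cobordism theorem, we use the following result in the smooth category.

\begin{theorem}[{\cite[Thm.~1]{Hu}}]\label{thm:hudson}
Let $P$ be a compact $p$-manifold and $Q$ a $q$-manifold, with $p\le q-3$.
If $(P,\partial P)$ is $(2p-q)$-connected and $(Q,\partial Q)$ is $(2p-q+1)$-connected, then every map $(P,\partial P)\to(Q,\partial Q)$ is homotopic, as a map of pairs, to an embedding.
\end{theorem}

\section{Sheaf quantization and Morse--Bott filtrations}\label{sec:sheaf}

We use the microlocal theory of \cite{KS} for sheaves of spectra; see \cite{RS,JT,NS} for this extension.
Our notation is that of \cite{Ike}.
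Thus $(t;\tau)$ are coordinates on $T^*\bR$, $\Omega_+=\{\tau>0\}\subset T^*(M\times\bR)$, and $T_c$ is translation by $c$ in $t$.
For $L$ with primitive $f$ we put $\wh L=\{(x,-f(x;\xi);\tau\xi,\tau)\mid(x;\xi)\in L,\ \tau>0\}$.
Local systems on $M$ are pulled back without change of notation.

\subsection{Quantization over the sphere spectrum (\cite{Gu,JT,Jin})}

\begin{theorem}\label{thm:quant}
Let $L\subset T^*M$ be a compact connected exact Lagrangian.
There is a sheaf of spectra $F$ on $M\times\bR$ whose microsupport outside the zero-section is $\wh L$, whose microstalks are shifts of $\bS$, and which is $0$ for $t\ll0$ and $\bS_M$ for $t\gg0$.
\end{theorem}

We explain the normalization.
The brane obstruction of $L$ over $\bS$ vanishes by \cite[Cor.~1.3]{Jin}, so \cite{JT} provides a sheaf with all these properties except possibly the last.
Its restriction $F_+$ to $t\gg0$ is a local system whose stalks are finite extensions of microstalks.
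By \cite{Gu} they have one-dimensional homology over every field, so they are spheres.
Tensoring with $F_+^{-1}$ gives the stated sheaf.

\subsection{The filtration by action}

Let $L_1$ and $L_2$ intersect cleanly, and let $F_1,F_2$ be as in Theorem~\ref{thm:quant}.
Fix $a\ll0$.
For $\cE\in\Loc(M)$ and $b>a$ put
\[
H_\cE=\cHom^\star(F_2,F_1\otimes\cE),\qquad
\Phi_b(\cE)=\Gamma_{M\times[a,b)}\bigl(M\times(-\infty,b);H_\cE\bigr).
\]

\begin{proposition}[{cf.~\cite[\S\S4.1--4.3]{Ike}}]\label{prp:ike}
The following hold naturally in $\cE$.
\begin{enumerate}
\item $\Phi_b(\cE)\simeq0$ if $b$ is below all actions, and $\Phi_b(\cE)\simeq\Gamma(M;\cE)$ if $b$ is above all actions.
\item If $b<c<b'$ and $c$ is the only action in $[b,b']$, the fiber of $\Phi_{b'}(\cE)\to\Phi_b(\cE)$ is $\Gamma(\Omega_+;\mu hom(T_{c*}F_2,F_1\otimes\cE))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ike treats simple sheaves over a field.
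We go through his steps, which use neither the field nor the rank of $\cE$.

The estimate of \cite[\S4.2]{Ike} depends only on the microsupports of the two sheaves.
It shows that the microsupport of $H_\cE$ lies in $\{\tau\ge0\}$ and contains $dt$ only over levels $t=c$ where $c$ is an action.
Since $M$ is compact, $t_*H_\cE$ is locally constant away from the actions.
So $\Phi_b(\cE)$ is zero below all actions and changes only when $b$ crosses an action $c$, with fiber $\Gamma_{[c,\infty)}(t_*H_\cE)_c$.

This fiber is identified with the sections of $\mu hom$ in \cite[\S4.3]{Ike}.
The identification truncates $F_2$, and then applies Sato's triangle and the compatibility of microlocalization with proper direct images and non-characteristic inverse images \cite[Prop.~4.3.4, Cor.~6.7.3]{KS}.
Each step is natural in the second sheaf.

Finally, $\Phi_\infty(\cE)\simeq\Hom(T_{a*}F_2,F_1\otimes\cE)$ by adjunction.
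As $a\ll0$, the sheaf $T_{a*}F_2$ is constant near the support of $F_1$.
So this spectrum is $\Gamma(M\times\bR;F_1\otimes\cE)$, which is $\Gamma(M;\cE)$ by the microlocal Morse lemma.
\end{proof}

\begin{theorem}\label{thm:nec}
If $L_1\cap L_2$ has type $\bfC$, then $\bS_M$ has a Morse--Bott filtration $(X_j)$ of type $\bfC$.
If $b$ is not an action and exactly $j$ components have action less than $b$, then $\Phi_b\simeq\Hom(X_j,-)$.
\end{theorem}

\begin{proof}
Fix an action $c$.
On $\Omega_+$, the sheaf $\mu hom(T_{c*}F_2,F_1\otimes\cE)$ is supported on the cones $\wh C\cong C\times\bR_{>0}$ over the components $C$ of action $c$.
We claim that $\mu hom(T_{c*}F_2,F_1)$ is locally constant on $\wh C$ with stalk $\Sigma^{-s(C)}\bS$, and that the natural map
\[
\mu hom(T_{c*}F_2,F_1)\otimes\cE\longrightarrow\mu hom(T_{c*}F_2,F_1\otimes\cE)
\]
is an equivalence there.

Both claims are local, so we may take $\cE$ constant with stalk $E$.
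As in \cite[\S4.4]{Ike}, a quantized contact transformation turns the two sheaves, microlocally and up to shifts, into the constant sheaves $\bS$ and $E$ on the graphs of two functions.
The difference $\varphi$ of these functions is Morse--Bott with critical value $0$.
Up to shift, $\mu hom$ becomes the restriction of $\Gamma_{\{\varphi\ge0\}}(E_M)$ to the critical manifold.
By the Morse--Bott lemma this is the constant sheaf $\Sigma^{-\lambda}E$, naturally in $E$, where $\lambda$ is the index of $\varphi$.
The total shift can be read off after tensoring with $\bF_2$, where it is $-s(C)$ by \cite[\S4.4]{Ike}.
This proves the claims.

Let $\bS^\xi$ be the inverse of this local system on $C$, and let $\iota\colon C\to M$ be the projection.
The contribution of $C$ to the fiber in Proposition~\ref{prp:ike}(ii) is
\[
\Gamma(C;\bS^{-\xi}\otimes\iota^*\cE)\simeq\Hom(C^\xi,\cE).
\]
Corepresentable functors are closed under extensions, so each $\Phi_b$ is corepresentable.
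By Yoneda's lemma and Proposition~\ref{prp:ike}(i), the corepresenting objects filter $\bS_M$, and the graded piece at $c$ is the sum of the $C^\xi$ of action $c$.
Adding these summands one at a time gives the filtration.
\end{proof}

Taking for $\cE$ the constant system with stalk a field gives \eqref{eq:ike} over that field, with $H^*(C)$ twisted by the orientation character of $\xi$.

\begin{proposition}\label{prp:gf}
For every $M$ and every type, $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$ in Corollary~\ref{cor:main}.
\end{proposition}

\begin{proof}
A Hamiltonian image of $0_M$ has a generating function $S$ quadratic at infinity \cite{LS,Si}.
Let $\nu$ be the index of the quadratic form.
The critical set of $S$ is identified with the intersection, and critical values with actions.
The intersection is clean exactly when $S$ is Morse--Bott, and the indices are then $s_j+\nu$ \cite{Vi}.
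This gives (ii).

Now let $S$ be as in (ii).
It is admissible on a large block $B\cong M\times D^\nu\times D^{N-\nu}$, and $[B]\simeq\Sigma^\nu\bS_M$ with zero torsion.
Crossing a critical manifold attaches the disc bundle of its negative normal bundle.
So the sublevel sets give a linear simple filtration of $[B]$, which we desuspend $\nu$ times.
\end{proof}

\section{Realization of filtrations by Hamiltonian isotopies}\label{sec:real}

\subsection{Realizable types and the quarter turn}

Let $V$ be a block and $f\colon V\to[\alpha,\beta]$ an admissible function.
We give $\Gamma_{df}$ the primitive $f$ and the grading for which degrees are Morse indices.
A Hamiltonian isotopy generated by functions compactly supported in $T^*\Int V$ transports both.

\begin{definition}
A type $\bfC$ is \emph{realizable in $V$} if such an isotopy carries $\Gamma_{df}$ to a Lagrangian that meets the zero-section cleanly with type $\bfC$, with all actions in $(\alpha,\beta)$.
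\end{definition}

This does not depend on $f$.
Indeed, we can change the range by scaling the fibers and adding a constant.
We can then make two admissible functions agree near $\partial V$, after which their graphs are related by an isotopy of the allowed kind.
Three facts follow at once.
\begin{itemize}
\item The type of an admissible Morse--Bott function is realizable.
\item If $V=V'\cup V''$, then a type realizable in $V'$ followed by a type realizable in $V''$ is realizable in $V$.
\item A realizable type remains so after a product block is glued to $V$ along its side.
\end{itemize}

Write $\bfC[1]$ for $\bfC$ with all degrees increased by one.

\begin{proposition}\label{prp:turn}
Let $W$ be a connected block.
Then $\bfC$ is realizable in $\sigma_+W$ if and only if $\bfC[1]$ is realizable in $\sigma_-W$.
\end{proposition}

\begin{proof}
Since $R$ in Section~\ref{subsec:blocks} is arbitrary, a type is realizable in $\sigma_\pm W$ exactly when it is obtained from $\Gamma_{dG_\pm}$ by a compactly supported Hamiltonian isotopy of $T^*(\Int\wh W\times\bR)$.
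No condition on the size of the actions remains.
Use coordinates $(x;\xi)$ on $T^*\wh W$ and $\zeta=y+i\eta$ on $T^*\bR$, so that
\[
\Gamma_{dG_+}=\Gamma_{dg}\times e^{i\pi/4}\bR,\qquad
\Gamma_{dG_-}=\Gamma_{dg}\times e^{3i\pi/4}\bR .
\]

Suppose that $\psi_t$ realizes $\bfC[1]$ starting from $\Gamma_{dG_-}$.
It is supported in a set $U=T^*O\times\{|\zeta|<\rho\}$, where $O\subset\Int\wh W$ is connected, open, relatively compact, and contains $\Crit g$.
Choose three functions:
\begin{itemize}
\item a compactly supported $h\colon[0,\infty)\to[0,\infty)$ with $-\pi/2\le h'\le0$, and $h'=-\pi/2$ on $[0,\rho^2]$;
\item a compactly supported $\lambda\colon\bR\to[0,1]$ with $\lambda=1$ on $g(O)$ and $h(0)|\lambda'|<1$;
\item $\kappa\colon\wh W\to[0,1]$ with $v\kappa=0$, equal to $0$ near the side and to $1$ on $O$.
\end{itemize}
The last exists because the side has arbitrarily thin collars made of trajectories of $v$.
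Put $\chi=\kappa\cdot(\lambda\circ g)$, which has compact support in $\Int\wh W$.
The Hamiltonian $\chi(x)h(|\zeta|^2/2)$ has the flow
\[
\theta_t(x,\xi,\zeta)=\bigl(x,\ \xi-t\,h\,d\chi,\ e^{-it\chi h'}\zeta\bigr),
\]
where $h$ and $h'$ are evaluated at $|\zeta|^2/2$.
For $0\le t\le1$ the moving part of $\Gamma_{dG_+}$ stays in a compact set, so we may cut off the Hamiltonian for large $|\xi|$.

Let $L'=\theta_1(\Gamma_{dG_+})$.
At a point of $L'$ with $\zeta\ne0$, the argument of $\zeta$ lies in $[\pi/4,3\pi/4]$ modulo $\pi$, so $\eta\ne0$.
At a point with $\zeta=0$ we have $\xi=d(g-h(0)\chi)$, and
\[
\xi(v)=\bigl(1-h(0)\,\kappa\,\lambda'(g)\bigr)\,vg
\]
is positive away from $\Crit g$.
Hence $L'$ meets the zero-section only inside $U$, and so does $\Gamma_{dG_-}$.
The flow preserves $U$ and acts on it by rigid rotation of $\zeta$.
Therefore $L'\cap U=\Gamma_{dG_-}\cap U$.
It follows that $\psi_1(L')$ and $\psi_1(\Gamma_{dG_-})$ have the same intersection with the zero-section and coincide near it.

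On the connected set $L'\cap U$ the two primitives differ by a constant, so the order of the actions is the same.
The two gradings also differ by a constant, which we compute in the factor $T^*\bR$.
The rotating line stays transverse to the zero-section, so the origin keeps its degree $0$.
As a critical point of $-y^2/2$ it has degree $1$.
Thus $\psi_1(L')$ has type $\bfC$.

For the opposite implication, apply $\theta_{-t}$ to $\Gamma_{dG_-}$.
\end{proof}

\subsection{Morse--Bott functions in the middle degrees}

From now on $w\ge1$ and $n\ge4w+5$; note that $n\ge3w+6$.
Blocks named $V$ have dimension $n$.
A \emph{filtration} means a linear simple Morse--Bott filtration of width at most $w$.
We put
\[
I=[w+2,\ n-w-2].
\]
A block $V$ is \emph{full} if $V\to M$ is $(w+1)$-connected.
It is \emph{good} if, in addition, both maps $\partial_\pm V\to M$ are $(w+1)$-connected.
In a good block all three fundamental groups are identified with $\pi$.
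A full block whose handles have indices in $I$ is good, since it is obtained from either end by attaching cells of dimension at least $w+2$.

\begin{lemma}\label{lem:handle}
Let $V$ be good and $[V]$ be $a$-connective.
Let $C$ be a closed connected $d$-manifold with a map $\iota\colon C\to M$ and a virtual vector bundle $\xi$ of rank $s$.
Assume
\[
w+2\le a\le s,\qquad s+d\le\min(a+w,\ n-w-2).
\]
For every $\varphi\colon C^\xi\to[V]$ there is a decomposition $V=V'\cup V''$ such that:
\begin{enumerate}
\item $V'$ has an admissible Morse--Bott function of type $(C,\iota,s)$;
\item $[V']\simeq C^\xi$ with zero torsion, and $[V']\to[V]$ corresponds to $\varphi$;
\item $V''$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
By the relative Hurewicz theorem, $(V,\partial_-V)$ is $(a-1)$-connected.
We have $d\le w<s$.
So $\xi$ is represented by a vector bundle with a unit section, and $\iota$ lifts to $\partial_-V$ up to homotopy.

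For $c\in C$, let $(Y_c,Y'_c)$ be the pair of homotopy fibers of $(V,\partial_-V)$ over $\iota(c)$, based at the lift.
This pair is $(a-1)$-connected, and $Y'_c$ is $w$-connected.
By the theorems of Blakers--Massey and Freudenthal, and since $a+w\le2a-2$, the map
\[
\pi_i(Y_c,Y'_c)\longrightarrow\pi_i\,\Sigma^\infty(Y_c/Y'_c)
\]
is bijective for $i<a+w$ and surjective for $i=a+w$.
As $s+d\le a+w$, the map of based mapping spaces
\[
\mathrm{Map}_*\bigl((D\xi_c,S\xi_c),(Y_c,Y'_c)\bigr)\longrightarrow
\mathrm{Map}_*\bigl(D\xi_c/S\xi_c,\ \Omega^\infty\Sigma^\infty(Y_c/Y'_c)\bigr)
\]
is $d$-connected.
Both sides form fibrations over $C$.
By adjunction $\varphi$ is a section of the second, so it lifts to the first.
Thus $\varphi$ is induced by a map $(D\xi,S\xi)\to(V,\partial_-V)$ together with a homotopy between the two maps to $M$.

Put $b=s+d$.
Then $b\le n-3$ and
\[
2b-n+1\le b-w-1\le a-1\le s-1 .
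\]
The pair $(D\xi,S\xi)$ is $(s-1)$-connected.
So Theorem~\ref{thm:hudson}, applied to $V$ minus its top and side, makes our map an embedding.

Let $V'$ be the union of a collar of $\partial_-V$ and a tubular neighborhood $D\xi\times_CD\xi'$ of the image, where $\xi'$ has rank $n-b$.
This is a Morse--Bott handle attached to the collar, which gives (i) and (ii).
Let $V''$ be the rest of $V$.
The block $V'$ is obtained from $\partial_-V$ by attaching cells of dimension at least $s\ge w+2$, so it is full.
It is obtained from $\partial_-V''$, and $V$ from $V''$, by attaching cells of dimension at least $n-b\ge w+2$.
This gives (iii).
\end{proof}

\begin{proposition}\label{prp:middle}
Let $V$ be good, and let $(X_j)$ be a filtration of $[V]$ of type $\bfC$ with $[s_j,s_j+d_j]\subset I$ for all $j$.
Then $V$ has an admissible Morse--Bott function of type $\bfC$.
Its sublevel sets induce the given filtration, with the given simple structures.
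\end{proposition}

\begin{proof}
We use induction on $r$.
If $r=0$, then $V$ is an $h$-cobordism with zero torsion, and hence a product by the $s$-cobordism theorem.

If $r>0$, put $a=\min_js_j$.
Then $[V]$ is $a$-connective, and $s_1+d_1\le a+w$ by \eqref{eq:width}.
Apply Lemma~\ref{lem:handle} to $X_1\to[V]$.
The objects $X_j/X_1$ form a filtration of $[V'']$, which is simple by additivity.
The induction hypothesis applies to $V''$.
\end{proof}

\subsection{Cutting off the low and high degrees}

\begin{lemma}\label{lem:cut}
Let $V$ be a full block with a handle decomposition, and let $[V]$ have a filtration of type $\bfC$.
There are a decomposition $V=V_-\cup V_0\cup V_+$ and a division of $\bfC$ into consecutive parts $\bfC_-,\bfC_0,\bfC_+$ with the following properties.
\begin{enumerate}
\item $V_0$ has an admissible Morse--Bott function of type $\bfC_0$.
\item $V_\pm$ is full, and $[V_\pm]$ has a filtration of type $\bfC_\pm$.
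\item $V_-$ consists of the given handles of index at most $w+1$ and of handles with indices in $[w+2,2w+2]$. In $\bfC_-$ we have $s_j+d_j\le2w+2$.
\item $V_+$ consists of the given handles of index at least $n-w-1$ and of handles with indices in $[n-2w-2,n-w-2]$. In $\bfC_+$ we have $s_j\ge n-2w-2$.
\end{enumerate}
If all given indices and all $s_j+d_j$ are at most $n-w-3$, then $V_+$ and $\bfC_+$ can be omitted.
If all given indices and all $s_j$ are at least $w+3$, then $V_-$ and $\bfC_-$ can be omitted.
\end{lemma}

\begin{proof}
Order the handles by index, and write $V=V^1\cup V^2\cup V^3$, where $V^2$ consists of the handles with indices in $I$.
The block $V$ is obtained from $V^2$ by attaching cells of dimension at least $n-w-1$.
So $V^2$ is full, and hence good.
Put $A=[V^1]$, $B=[V^1\cup V^2]$ and $X=[V]$.

Let $k$ be the last index with $s_k\le w+2$, or $k=0$ if there is none.
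Let $l+1$ be the first index with $s_{l+1}+d_{l+1}\ge n-w-2$, or $l=r$ if there is none.
By \eqref{eq:width},
\[
s_j+d_j\le2w+2\quad(j\le k),\qquad s_j\ge n-2w-2\quad(j>l).
\]
Since $2w+2<n-w-2$, we have $k\le l$.
Divide $\bfC$ after the indices $k$ and $l$.

The cells of $A$ have dimension at most $w+1$, and $X/X_k$ is $(w+3)$-connective.
So $A\to X$ lifts to $X_k$.
The cells of $X_l$ have dimension at most $n-w-3$, and $X/B$ is $(n-w-1)$-connective.
So $X_l\to X$ lifts to $B$.
The composite
\[
A\longrightarrow X_k\longrightarrow X_l\longrightarrow B
\]
is homotopic to the given map $A\to B$, since their difference factors through the $(n-w-2)$-connective object $\Sigma^{-1}(X/B)$.
Thus $[V^2]=B/A$ is filtered by $P=X_k/A$, then the pieces of $\bfC_0$, and then $Q=B/X_l$.
Give $P$ and $Q$ the simple structures that they inherit as cofibers.

As cofibers, $P$ has cells of dimension at most $2w+2$, and $Q$ has cells of dimension at most $n-w-2$.
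The cofiber sequences
\[
P\to X/A\to X/X_k,\qquad Q\to X/X_l\to X/B
\]
show that $P$ is $(w+2)$-connective and $Q$ is $(n-2w-2)$-connective.
By Lemma~\ref{lem:cells}, their simple structures have models with cells in $[w+2,2w+2]$ and $[n-2w-2,n-w-2]$, respectively.

Regard each of these cells as the Thom spectrum of a point.
We obtain a linear Morse--Bott filtration of $[V^2]$ with all cells in $I$, and it is simple by additivity.
It has width at most $w$, because the cells of $P$ are within $w$ of the bottom of $I$ and those of $Q$ are within $w$ of the top.
Proposition~\ref{prp:middle} gives a corresponding decomposition $V^2=V_P\cup V_0\cup V_Q$.

Put $V_-=V^1\cup V_P$ and $V_+=V_Q\cup V^3$.
Then $[V_-]\simeq X_k$ and $[V_+]\simeq X/X_l$ with zero torsion.
Both blocks are full, since $V$ is obtained from either by attaching cells of dimension at least $w+2$.
This proves (i)--(iv).

Under the first additional hypothesis, $X_l=B=X$ with the same simple structure.
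So we can take $Q$ without cells, and $V_+$ is a collar.
Under the second, $A=X_k=0$ and $V_-$ is a collar.
\end{proof}

\subsection{Splitting off an interval}

\begin{lemma}\label{lem:split}
Let $V$ have handles of index at most $p$, where $p\ge1$ and $n\ge2p+1$.
There is an $(n-1)$-dimensional block $W$, with handles of the same indices, such that $V$ is obtained from $\sigma_+W$ by gluing a product block along the side.
The inclusion $\sigma_+W\subset V$ is $(p-1)$-connected.
\end{lemma}

\begin{proof}
We first prove a claim.
Let $Z$ be an $(m-1)$-dimensional block with handles of index at most $q$, where $m\ge2q+1$.
Then any handle of index $i\le q$ attached to the top of $\sigma_+Z$ is isotopic to the stabilization of a handle attached to the top of $Z$.

The top of $\sigma_+Z$ consists of two copies of $Z$ glued along $\partial_+Z$.
Removing its boundary and the descending discs in both copies leaves $\Int\partial_+Z\times\bR$.
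The attaching sphere misses these discs by general position, since $(i-1)+q<m-1$.
It is then homotopic to a sphere in $\partial_+Z\times\{0\}$.
Since $2(i-1)+1<m-1$, we may take the latter embedded and the homotopy an isotopy.
The last vector of the framing and $\partial_y$ are sections of an $S^{m-i-1}$-bundle over $S^{i-1}$.
They are homotopic because $i-1<m-i-1$.
So the framing is also a stabilization, and the claim follows.

Now choose a handle decomposition of the manifold $\partial_-V$, and let $N\subset\Int\partial_-V$ be the union of the handles of index at most $p-1$.
The cocores of the remaining handles have codimension at least $p$.
By general position the attaching spheres of $V$ successively avoid them, and hence can be moved off $\partial_-V\setminus\Int N$.
So $V$ is a block $V_N$ with bottom $N$, together with a product glued along the side.
Up to homotopy, $V$ is obtained from $V_N$ by attaching cells of dimension at least $p$.

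Applying the claim to the handles of $N$, with $(m,q)=(n-1,p-1)$, gives $N\cong N'\times D^1$.
Applying it to the handles of $V_N$, with $(m,q)=(n,p)$, gives $V_N\cong\sigma_+W$ for a block $W$ with bottom $N'$.
\end{proof}

\subsection{Proof of the converse}

\begin{proposition}\label{prp:ends}
Let $V$ be a full block with a handle decomposition, and let $[V]$ have a filtration of type $\bfC$.
Assume one of the following:
\begin{enumerate}
\item[$\mathrm{(a)}$] all handle indices and all $s_j+d_j$ are at most $2w+2$;
\item[$\mathrm{(b)}$] all handle indices and all $s_j$ are at least $n-2w-2$.
\end{enumerate}
Then $\bfC$ is realizable in $V$.
\end{proposition}

\begin{proof}
(a) We use induction on the least $\delta\ge0$ such that all handle indices and all $s_j$ are at least $w+2-\delta$.
If $\delta=0$, then $V$ is good and Proposition~\ref{prp:middle} applies.

Let $\delta>0$.
Since $n\ge4w+5$, Lemma~\ref{lem:split} applies with $p=2w+2$ and gives a block $W$.
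The map $W\to M$ is $(w+1)$-connected, so $W$ is connected and $V'=\sigma_-W$ is full.
By \eqref{eq:stab}, $[V']\simeq\Sigma[V]$ has a filtration of type $\bfC[1]$.
Its cells and the handles of $V'$ have dimension and index at most $2w+3\le n-w-3$.

Lemma~\ref{lem:cut} therefore gives $V'=V'_-\cup V'_0$.
The final part of $\bfC[1]$ is the type of a Morse--Bott function on $V'_0$.
The block $V'_-$, with the initial part, satisfies (a), and all its handle indices and degrees are at least $w+2-(\delta-1)$.
By induction the initial part is realizable in $V'_-$.
Hence $\bfC[1]$ is realizable in $\sigma_-W$.
By Proposition~\ref{prp:turn}, $\bfC$ is realizable in $\sigma_+W$, and therefore in $V$.

(b) We use induction on the least $\delta\ge0$ such that all handle indices and all $s_j+d_j$ are at most $n-w-2+\delta$.
The case $\delta=0$ is as before.
For $\delta>0$, Lemma~\ref{lem:split} applied upside down shows that $V$ is a block $\sigma_-W$ with a product glued along the side.
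The full block $V'=\sigma_+W$ has a filtration of type $\bfC[-1]$.
Its handle indices and degrees are at least $n-2w-3\ge w+3$.
Lemma~\ref{lem:cut} gives $V'=V'_0\cup V'_+$, where $V'_+$ satisfies (b) with smaller $\delta$.
We conclude by induction and Proposition~\ref{prp:turn}.
\end{proof}

\begin{theorem}\label{thm:real}
Let $w\ge1$ and $n\ge4w+5$, and let $V$ be a full $n$-dimensional block.
If $[V]$ has a linear simple Morse--Bott filtration of type $\bfC$ and width at most $w$, then $\bfC$ is realizable in $V$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cut}.
The type $\bfC_0$ is realizable in $V_0$, and $\bfC_\pm$ is realizable in $V_\pm$ by Proposition~\ref{prp:ends}.
Stacking the three blocks realizes $\bfC$.
\end{proof}

Theorem~\ref{thm:B} is the case $V=M$, since $\Gamma_{df}$ is the image of $0_M$ under a compactly supported Hamiltonian diffeomorphism.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
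Proposition~\ref{prp:gf} and Theorem~\ref{thm:B} show that (i)--(iii) are equivalent, and (i) implies (iv).

Assume (iv), with all $d_j\le2$ and $\Wh(\pi)=0$.
Theorem~\ref{thm:nec} gives a Morse--Bott filtration of type $\bfC$, which is simple because $\Wh(\pi)=0$.
The map $\bZ\times BO\to\mathrm{Pic}(\bS)$ is bijective on $\pi_0$, $\pi_1$ and $\pi_2$.
So every stable spherical fibration on $C_j$ comes from a virtual vector bundle, and (iii) holds.

For the last assertion, apply Lemma~\ref{lem:reorder} before Theorem~\ref{thm:B}, with $w=1+\sum_j\max(d_j-1,0)$.
\end{proof}

\appendix

\section{Examples and the role of the width}\label{sec:examples}

\begin{example}\label{ex:su3}
Let $M=SU(3)\times S^m$ with $m\ge9$.
Two copies of $S^3\times S^5$, in degrees $0$ and $m$, have exactly the integral cohomology groups of $M$, so they pass the test \eqref{eq:ike}.
Nevertheless they are not the clean intersection of two compact connected exact Lagrangians.

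Otherwise, by Theorem~\ref{thm:A} and a count of dimensions, $H^{\le8}(M;\bF_2)$ would be the cohomology of a Thom spectrum of rank $0$ over $S^3\times S^5$, compatibly with Steenrod squares.
On that spectrum $Sq^2\colon H^3\to H^5$ vanishes, since $w_1=w_2=0$.
On $SU(3)$ it does not.
\end{example}

\begin{example}\label{ex:homology}
Let $\Sigma_1,\Sigma_2$ be integral homology $d$-spheres with $d\ge3$, and let $M=S^d\times S^m$ with $m\ge3d+5$.
The height function of $S^m$ gives a linear simple filtration of $\bS_M$ of width $d$, whose pieces are two copies of $S^d$.
A degree one map $u\colon\Sigma_i\to S^d$ has acyclic homotopy fibers, so $u_!\bS_{\Sigma_i}\simeq\bS_{S^d}$.
By Theorem~\ref{thm:B}, some Hamiltonian image of $0_M$ meets $0_M$ cleanly along $\Sigma_1\sqcup\Sigma_2$.

If $\pi_1\Sigma_1\ne1$, no Morse--Bott function on $M$ has this critical set.
The two components would be its minimum and maximum, both of codimension at least $3$, which forces $\pi_1\Sigma_1\cong\pi_1M=1$.
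\end{example}

In the next case our theorems give the optimal count for all pairs of Lagrangians, while the inequality between total Betti numbers puts no restriction on $k$.

\begin{proposition}
Let $C$ be a closed connected manifold of dimension $d\ge1$ with $H^1(C;\bF_2)=0$, and let $n\ge4d+5$.
Put $\mu=\sum_i(b_i+2t_i)$, where $b_i$ is the rank of $H_i(C;\bZ)$ and $t_i$ is the least number of generators of its torsion subgroup.
The disjoint union of $C$ and $k$ points is the clean intersection of two compact connected exact Lagrangians in $T^*S^n$ if and only if $k\ge\mu$ and $k\equiv\mu\pmod2$.
\end{proposition}

\begin{proof}
Suppose that such an intersection exists, and let $s$ be the degree of $C$.
Take integral chains in Theorem~\ref{thm:A}; the spherical fibration on $C$ is orientable.
We find that $C_*(C)[s]$ is equivalent to a free complex with $k+2$ generators: one for each point, one in degree $0$ and one in degree $n$.
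At least $\mu$ generators must have degrees in $[s,s+d]$, and this interval misses $0$ or $n$.
So $k+2\ge\mu+1$.
The Euler characteristic gives $k\equiv\mu\pmod 2$, and hence $k\ge\mu$.

Conversely, map $C$ to a point $x\in S^n$.
Then $[C,\emptyset]=x_!\bS\oplus x_!\Sigma^\infty C$, and $\Sigma^\infty C$ has a model with $\mu-1$ cells.
Cone off the second summand, attach the top cell of $S^n$, and add $(k-\mu)/2$ cancelling pairs of cells.
This is a linear simple filtration of $\bS_{S^n}$, and the last assertion of Corollary~\ref{cor:main} applies.
\end{proof}

\begin{proposition}\label{prp:sharp}
Let $w\ge1$, $n=2w+1$ and $M=S^n$.
Let $\bfC$ consist of four points of degrees $w,\,0,\,n,\,w+1$, in this order.
Then $\bfC$ has width $w$ and $\bS_M$ has a linear simple Morse--Bott filtration of type $\bfC$, but no Hamiltonian image of $0_M$ meets $0_M$ with type $\bfC$.
\end{proposition}

\begin{proof}
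Condition \eqref{eq:width} is immediate.
If $e$ is a $w$-cell, the sequence
\[
0\to e\to e\oplus x_!\bS\to e\oplus\bS_M\to\bS_M
\]
is a filtration of type $\bfC$.

Suppose that $\bfC$ is realized.
After a small Hamiltonian perturbation, constant near each intersection point, the actions satisfy $c_1<c_2<c_3<c_4$.
The Floer homology is $H_*(S^n;\bF_2)$.
So the second and third points carry its two classes, and the spectral norm is $c_3-c_2$.
The other two points form a finite bar of length $c_4-c_1>c_3-c_2$.
This contradicts the theorem of Kislev--Shelukhin \cite{KiS} that every finite bar of the pair $(0_M,\psi(0_M))$ has length at most the spectral norm.
\end{proof}

\end{document}
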